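# A short proof that one sample suffices for online resource allocation with posted prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghuge, Singla and Wang proved that, when budgets are large, one sample from each buyer's distribution suffices to post prices that obtain a $(1-\epsilon)$ fraction of the optimal welfare. We give a short, self-contained proof. The prices come from one multiplicative-update pass over the samples. The analysis uses a telescoping sum, Markov's inequality and one Chernoff bound. It needs no linear program, no martingale concentration inequality and no theorem about random-order algorithms. Budgets of order $\epsilon^{-2}\log(nm/\epsilon)$ suffice, in place of the original $\epsilon^{-6}\log^4(nm/\epsilon)$. A short addendum removes the dependence on $n$.

## 1. Introduction

### The problem

There are $n$ buyers and $m$ resources, with budgets $B=(B_1,\dots,B_m)$. A *request* is a set of decisions $\theta$, each with a value $v(\theta)\ge0$ and a consumption $a(\theta)\in[0,1]^m$. Every request contains a null decision, with zero value and zero consumption. An *allocation* picks one decision per request. It is *feasible* if its total consumption is at most $B$.

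Buyer $i$'s request is drawn independently from an unknown distribution $\mathcal D_i$. No bound on the values is assumed. The algorithm first receives one independent sample from each $\mathcal D_i$. The buyers then arrive one at a time, and each must be given a decision on arrival, keeping the allocation feasible. Let $\mathsf{Alg}$ be the total value obtained. Let $\mathsf{Opt}$ be the expected value of the best feasible allocation in hindsight.

At prices $\lambda\in\mathbb R^m_{\ge0}$, the *utility* of a decision is $v(\theta)-\langle\lambda,a(\theta)\rangle$. The *demand* of a request is a decision of maximum utility. As in [1], maxima are assumed to be attained. Ties are broken by any fixed measurable rule, except that a demand of value zero is replaced by the null decision, which is then also a maximizer.

A *posted-price* algorithm fixes a buyer's prices before seeing its request and gives the buyer its demand. It may also turn a buyer away unseen, as the algorithm of [1] does once it terminates. Such an algorithm is a truthful mechanism.

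### Previous results

Ghuge, Singla and Wang [1, Theorem 1.1] gave a single-sample posted-price algorithm with $\mathbb E[\mathsf{Alg}]\ge(1-O(\epsilon))\mathsf{Opt}$ when
$$B_j=\Omega\big(\epsilon^{-6}\log^4(nm/\epsilon)\big).$$
This is the theorem we reprove. Their separate results on corrupted inputs are not considered here. Their proof splits the samples into many groups and solves a linear program for each. It shows that the solutions estimate every prefix of a near-optimal consumption plan, and then that exponential prices can track the estimated plan. They also show that budgets $\Omega(\epsilon^{-2}\log m)$ are necessary.

Faw, Singla and Wang [2] improved the budget to $O(\epsilon^{-2}\log(m/\epsilon))$, as part of a general reduction. They run a near-optimal random-order algorithm (see [3, 4, 5]) on the samples as a black box. They transfer its resource use to the real buyers by Freedman-type martingale inequalities. A further second-moment argument controls the correlation between value and budget exhaustion. Their pricing-query version assumes that a rough estimate of $\mathsf{Opt}$ is given.

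Teng and Wang [6] learn anonymous prices, using polynomially many samples or queries per buyer.

### Results

Throughout, $0<\epsilon\le1/20$.

**Theorem 1.** *If $B_j\ge4\epsilon^{-2}\ln(nm/\epsilon)$ for all $j$, then the single-sample posted-price algorithm of Section 2 satisfies*
$$\mathbb E[\mathsf{Alg}]\ge(1-20\epsilon)\,\mathsf{Opt}.$$
*This holds for any arrival order, even one chosen with knowledge of all samples, requests and prices.*

The budget requirement is weaker than that of [1], so Theorem 1 implies their theorem in full. For a ratio of $1-\epsilon$, replace $\epsilon$ by $\epsilon/20$.

The next result is not needed for that purpose. It shows that the same argument reaches the budget of [2], with posted prices and with no estimate of $\mathsf{Opt}$ supplied.

**Theorem 2.** *With a different starting price, the same conclusion holds if $B_j\ge11\epsilon^{-2}\ln(m/\epsilon)$ for all $j$.*

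### What is borrowed and what is new

Several ideas come from earlier work:

- Processing the samples in random order, and treating each buyer by the rule its own sample faced, is the idea of [2].
- Unnormalized exponential prices, their telescoping, and the observation that few requests can afford a very high price come from [1]. Multiplicative updates in random order appear in [4, 5].
- Rescaling an optimal solution on a random subset of the buyers comes from [3].
- Conditioning on sample–request pairs comes from [7, 8].

The contribution is a direct proof from these ideas that avoids the heavy steps of both earlier proofs.

1. **One elementary inequality gives feasibility.** It concerns the product $\prod_t(1+\epsilon(x_t-y_t))$ and is used twice. When it compares the samples with the budget, the product is the growth of the price. When it compares the real buyers with the samples, the product has mean one. This replaces the plan estimation of [1] and the martingale inequalities of [2].
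2. **Unbounded values need no separate analysis.** After conditioning on the pairs, every value is at most twice the conditional optimum. This replaces the second-moment argument of [2]. It also lets a plain maximum set the scale of the prices.
3. **There is no black box.** The welfare bound is proved directly, in Lemma 5.

Apart from Markov's inequality, the only outside result used is the standard Chernoff bound for sampling without replacement, which follows from [9, Theorems 1 and 4].

**Chernoff bound.** *Let $X$ be the sum of a uniformly random fixed-size subset of a list of numbers in $[0,1]$.*

- *If $\mathbb EX\le\mu$ and $0\le\delta\le1$, then $\Pr[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$.*
- *If $\mathbb EX\ge\mu\ge0$, then $\Pr[X\le\mu/2]\le e^{-\mu/8}$.*

The second bound is used only for Theorem 2.

## 2. The algorithm

A resource with $B_j\ge n$ cannot be overused, so we give it price zero and delete it. If no resource remains, zero prices are optimal. We may therefore assume that $m\ge1$ and $n>B_j\ge\epsilon^{-2}$ for all $j$. Put
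$$k=\lceil\epsilon n\rceil\le2\epsilon n,\qquad b=(1-7\epsilon)B/n\in[0,1]^m .$$

**Before the sale.** List the buyers in a uniformly random order $\pi(1),\dots,\pi(n)$, which is used only to compute prices. Call the first $k$ buyers *scouts*. Let $M$ be the largest value of any decision in a scout's sample.

Set $\lambda_{k+1,j}=\epsilon^2M/m$ for all $j$. For $t=k+1,\dots,n$, let $a'_t$ be the consumption demanded by the sample of buyer $\pi(t)$ at prices $\lambda_t$, and set
$$\lambda_{t+1,j}=\lambda_{t,j}\big(1+\epsilon(a'_{t,j}-b_j)\big).\tag{1}$$

**During the sale.** When buyer $\pi(t)$ arrives, turn it away if it is a scout or if some resource has less than one unit left. Otherwise post the prices $\lambda_t$.

The allocation is always feasible. Computing the prices takes one demand query per sample (at zero prices for the scouts) and $O(nm)$ arithmetic operations.

## 3. Proof of Theorem 1

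### 3.1 Fixing the pairs

Generate the input by drawing two independent requests from each $\mathcal D_i$ and tossing a fair coin to decide which is the sample and which is real. We prove the theorem conditionally on the $n$ pairs, which suffices by averaging. From now on, the only randomness is in the coins and in $\pi$, and $\mathsf{Opt}$ denotes the expected hindsight optimum over the coins.

Consider any feasible allocation that uses at most one request from each pair. Each of its requests is real with probability $1/2$, and its restriction to the real requests is feasible. Hence
$$\text{the value of any such allocation is at most }2\,\mathsf{Opt}.\tag{2}$$
Since $B_j\ge1$, every single decision has value at most $2\,\mathsf{Opt}$. In particular, $M\le2\,\mathsf{Opt}$.

Sums and products over $t$ range over $k<t\le n$ unless restricted further. Let $(v_t,a_t)$ be the value and consumption demanded at $\lambda_t$ by the real request of $\pi(t)$, whether or not that buyer is served. Let $(v'_t,a'_t)$ be the same quantities for its sample.

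Let $H_t$ record the buyers in positions before $t$ and their coins. It determines $\lambda_t$ and all earlier demands, both real and sample. Given $H_t$, the buyer $\pi(t)$ is uniform among the remaining buyers, and its coin is fair. Therefore
$$\mathbb E[v_t\mid H_t]=\mathbb E[v'_t\mid H_t],\qquad\mathbb E[a_t\mid H_t]=\mathbb E[a'_t\mid H_t].\tag{3}$$

Let $W=\sum_tv_t$. Say that there is *overflow* if $\sum_ta_{t,j}>B_j-1$ for some $j$. Lemmas 4 and 5 below show that
$$\Pr[\text{overflow}]\le2\epsilon/n\qquad\text{and}\qquad\mathbb E[W]\ge(1-16\epsilon)\mathsf{Opt}.$$

These two bounds prove the theorem. Without overflow, every non-scout is served, whatever the arrival order, so $\mathsf{Alg}=W$. Also $W\le2n\,\mathsf{Opt}$ always. Thus
$$\mathbb E[\mathsf{Alg}]\ge\mathbb E[W]-2n\,\mathsf{Opt}\cdot\Pr[\text{overflow}]\ge(1-20\epsilon)\mathsf{Opt}.$$

### 3.2 Overflow is rare

**Lemma 3.** *Let $x_t,y_t\in[0,1]$ be finite sequences with sums $X$ and $Y$. If*
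$$\prod_t\big(1+\epsilon(x_t-y_t)\big)\le e^{\epsilon^2B_j}\qquad\text{and}\qquad Y\le(1-3\epsilon)B_j,$$
*then $X\le Y+3\epsilon B_j$.*

*Proof.* Take logarithms. Since $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, and $(x_t-y_t)^2\le x_t+y_t$, we get $\epsilon(X-Y)-\epsilon^2(X+Y)\le\epsilon^2B_j$. Rearranging,
$$(1-\epsilon)(X-Y)\le\epsilon(2Y+B_j)\le3\epsilon(1-\epsilon)B_j.\qquad\blacksquare$$

**Lemma 4.** $\Pr[\text{overflow}]\le2\epsilon/n$.

*Proof.* Let $L=\ln(nm/\epsilon)$, so that $\epsilon^2B_j\ge4L$. Consider the products
$$P_j=\prod_t\big(1+\epsilon(a'_{t,j}-b_j)\big),\qquad Z_j=\prod_t\big(1+\epsilon(a_{t,j}-a'_{t,j})\big).$$
Suppose both are at most $e^{\epsilon^2B_j}$. Since $\sum_tb_j\le(1-7\epsilon)B_j$, two applications of Lemma 3 give
$$\sum_ta'_{t,j}\le(1-4\epsilon)B_j,\qquad\text{and then}\qquad\sum_ta_{t,j}\le(1-\epsilon)B_j\le B_j-1.\tag{4}$$
So it suffices to bound the two products.

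*The product $Z_j$.* It is nonnegative, and it has mean $1$ by (3) and the tower rule. By Markov's inequality, it exceeds $e^{\epsilon^2B_j}$ with probability at most $e^{-L}$.

*The product $P_j$.* Call a sample *rich* if it has a decision of value greater than $M$, and let $h$ be the number of rich samples. Fix the coins and rank the samples by their largest value, breaking ties by buyer index. If $h\ge\ell$, then none of the top $\ell$ samples belongs to a scout. This has probability at most $(1-k/n)^\ell\le e^{-\epsilon\ell}$. Hence $h<L/\epsilon$, except with probability $e^{-L}$.

Consider the last partial product of $P_j$ that is at most $nm/\epsilon^2$, counting the empty product. The next sample, if any, demands at most one unit of $j$. By (1), every later sample faces a price of at least $nM$ for $j$, so it demands at most $1/n$ of $j$ unless it is rich. (If $M=0$, a sample that is not rich demands the null decision.) Together, these samples demand at most $h+2$ units of $j$. Each factor of $P_j$ is at most $e^{\epsilon a'_{t,j}}$. So when $h<L/\epsilon$, we have for every $j$
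$$\ln P_j\le\ln(nm/\epsilon^2)+\epsilon(h+2)\le4L\le\epsilon^2B_j .$$

The total failure probability is at most $(m+1)e^{-L}\le2\epsilon/n$. $\blacksquare$

### 3.3 The demanded value is nearly optimal

**Lemma 5.** $\mathbb E[W]\ge(1-16\epsilon)\mathsf{Opt}$.

*Proof.* Write $v'_t=u'_t+\langle\lambda_t,a'_t\rangle$, where $u'_t$ is the sample's utility.

*Payments.* By (1), step $t$ changes the sum of the $m$ prices by exactly $\epsilon\langle\lambda_t,a'_t-b\rangle$. That sum starts at $\epsilon^2M$ and stays nonnegative. Hence $\sum_t\langle\lambda_t,a'_t-b\rangle\ge-\epsilon M\ge-2\epsilon\,\mathsf{Opt}$, and so
$$\sum_tv'_t\ \ge\ \sum_t\big(u'_t+\langle\lambda_t,b\rangle\big)-2\epsilon\,\mathsf{Opt}.\tag{5}$$

*Utilities.* Fix a hindsight-optimal allocation for each outcome of the coins. Let $v_i^*$ and $a_i^*$ be buyer $i$'s expected value and consumption in it. These are constants, with
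$$\sum_iv_i^*=\mathsf{Opt},\qquad\sum_ia_i^*\le B,\qquad a_i^*\in[0,1]^m .$$
At any fixed prices $\lambda$, a request's demand has at least the utility of its hindsight decision. So a random member of pair $i$ has expected utility at least $v_i^*-\langle\lambda,a_i^*\rangle$. Utility is nonnegative, so this bound remains valid when multiplied by any $\alpha\in[0,1]$.

Let $R_t$ be the set of the $r=n-t+1$ buyers in positions $t,\dots,n$. Let $\alpha_t$ be the largest number in $[0,1]$ with $\alpha_t\sum_{i\in R_t}a_i^*\le rb$. Both are determined by $H_t$, so
$$\mathbb E[u'_t\mid H_t]+\langle\lambda_t,b\rangle\ \ge\ \frac{\alpha_t}{r}\sum_{i\in R_t}\big(v_i^*-\langle\lambda_t,a_i^*\rangle\big)+\langle\lambda_t,b\rangle\ \ge\ \mathbb E\big[\alpha_tv^*_{\pi(t)}\mid H_t\big].\tag{6}$$

*The factor $\alpha_t$.* Put $\delta=\epsilon\sqrt{n/r}$. We claim that for every buyer $i$,
$$\mathbb E[\alpha_t\mid\pi(t)=i]\ge1-8\epsilon-2\delta .$$
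This is trivial if $\delta>1$, so assume $\delta\le1$. Put $\mu_j=rB_j/n$, and note that $\delta\mu_j\ge\delta^2\mu_j=\epsilon^2B_j\ge1$.

Given $\pi(t)=i$, the rest of $R_t$ is a uniformly random set of $r-1$ of the other $n-1$ buyers. Its total $a^*$-consumption of $j$ has mean at most $\mu_j$. By the Chernoff bound, this total is at most $(1+\delta)\mu_j$ for all $j$, except with probability $\sum_je^{-\epsilon^2B_j/3}\le\epsilon$. Buyer $i$ adds at most $1\le\delta\mu_j$. So with probability at least $1-\epsilon$,
$$\alpha_t\ge\frac{1-7\epsilon}{1+2\delta}\ge1-7\epsilon-2\delta,$$
which proves the claim.

Each $\pi(t)$ is uniform on all $n$ buyers. Using $k\le2\epsilon n$ and $\sum_{r\le n}r^{-1/2}\le2\sqrt n$, we get
$$\sum_t\mathbb E\big[\alpha_tv^*_{\pi(t)}\big]\ \ge\ \frac{\mathsf{Opt}}n\sum_{r=1}^{n-k}\Big(1-8\epsilon-2\epsilon\sqrt{n/r}\Big)\ \ge\ (1-14\epsilon)\mathsf{Opt}.\tag{7}$$

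Finally, $\mathbb E[W]=\mathbb E\sum_tv'_t$ by (3). Combining (5), (6) and (7) proves the lemma. $\blacksquare$

This completes the proof of Theorem 1.

## 4. Addendum: proof of Theorem 2

Run the same algorithm, but let $M$ be the value of the best feasible allocation to the scouts' samples. This takes one offline optimization. Put $L=\ln(m/\epsilon)$, so that $\epsilon^2B_j\ge11L$.

Fix the pairs as before. By (2), we still have $M\le2\,\mathsf{Opt}$. The proof of Lemma 5 needed only this bound on $M$ and the budget condition $\epsilon^2B_j\ge3\ln(m/\epsilon)$. So (5)–(7) remain valid.

**Stopping the analysis.** Let $F$ be the event that, at some position $t$, one of the sums $\sum_{k<s\le t}a_{s,j}$ or $\sum_{k<s\le t}a'_{s,j}$ exceeds $B_j-1$ for some $j$. Let $T$ be the first such position, with $T=n$ if $F$ does not occur. Let $p=\Pr[F]$.

The real demands up to position $T$ form a feasible allocation, and so do the sample demands. Hence $W_T=\sum_{t\le T}v_t\le2\,\mathsf{Opt}$ by (2). Outside $F$, we have $\mathsf{Alg}=W_T$.

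The event $\{t\le T\}$ is determined by $H_t$, so we may multiply (3) and (6) by its indicator. The telescoping bound (5) holds for every prefix. Therefore
$$\mathbb E[W_T]=\mathbb E\sum_{t\le T}v'_t\ \ge\ \mathbb E\sum_{t\le T}\alpha_tv^*_{\pi(t)}-2\epsilon\,\mathsf{Opt}\ \ge\ (1-16\epsilon-p)\mathsf{Opt}.$$
The last step uses (7): the omitted terms total at most $\mathsf{Opt}$, and there are none outside $F$. It follows that
$$\mathbb E[\mathsf{Alg}]\ge\mathbb E[W_T]-2p\,\mathsf{Opt}\ge(1-16\epsilon-3p)\mathsf{Opt}.$$

It remains to show that $p\le4\epsilon/3$. Cut off the products $P_j$ and $Z_j$ at position $T$. If both are at most $e^{\epsilon^2B_j}$ for every $j$, then (4) holds for the sums up to $T$, so $F$ does not occur.

**The products $Z_j$.** Each stopped product still has mean $1$. By Markov's inequality, the probability that some $Z_j$ exceeds $e^{\epsilon^2B_j}$ is at most $me^{-11L}\le\epsilon/3$.

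**The products $P_j$.** Fix the coins. Call a number $\tau\ge0$ *low* if there are a resource $j$ and a feasible allocation to the samples such that:

- the allocation uses at least $8L/\epsilon$ units of $j$; and
- every sample that uses $y>0$ units of $j$ gets value greater than $\tau y$.

Take a low $\tau$, and fix such a resource and allocation. In expectation over $\pi$, the scouts' samples use at least $8L$ units of $j$ in this allocation. By the Chernoff bound, they use at least one unit, except with probability $e^{-L}\le\epsilon$. In that case their total value exceeds $\tau$, so $M>\tau$. Thus $\Pr[M\le\tau]\le\epsilon$ for every low $\tau$.

The low numbers form an initial interval of $[0,\infty)$, possibly empty, that does not depend on $\pi$. By continuity of probability, $\Pr[M\text{ is low}]\le\epsilon$.

Suppose that $M$ is not low, and fix any $j$. Consider the last partial product of $P_j$ that is at most $m/\epsilon^2$. The next sample, if any, demands at most one unit of $j$. Any later sample, up to position $T$, that demands $y>0$ units of $j$ gets value greater than $My$. If $M>0$, this is because the price of $j$ exceeds $M$. If $M=0$, it is because non-null demands have positive value.

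These later demands form a feasible allocation. Since $M$ is not low, they use fewer than $8L/\epsilon$ units of $j$. Therefore
$$\ln P_j\le\ln(m/\epsilon^2)+\epsilon(1+8L/\epsilon)\le11L\le\epsilon^2B_j .$$

Hence $p\le\epsilon+\epsilon/3$, and $\mathbb E[\mathsf{Alg}]\ge(1-20\epsilon)\mathsf{Opt}$. $\blacksquare$
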